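\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{namedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\card}[1]{\left\lvert #1\right\rvert}
\newcommand{\gensub}[1]{\left\langle #1\right\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oN}{\overline N}
\DeclareMathOperator{\zent}{Z}
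\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\hol}{Hol}

\title{Gaschütz's complement theorem for arbitrary groups and indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gaschütz, a finite group splits over an abelian normal subgroup $N$ as soon as an intermediate subgroup of index coprime to $\card N$ does. Aivazidis and Sambale have determined the finite groups $N$ for which commutativity can be dropped. We remove both finiteness and coprimality from their theorem: for every group $N$ and every $m\ge2$, we characterize when subgroups of index $m$ detect splitting over $N$. If $N$ does not contain the finitary automorphism group of the rooted $m$-ary tree, the condition is that a certain homomorphism $N\to (N/N')\rtimes\aut(N)$ is injective with complemented image. Without this restriction that criterion fails, even for finitely presented groups, and one has to work in $N^m\rtimes(\aut(N)\times S_m)$ instead.
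\end{abstract}

\maketitle

\section{Introduction}

Groups are allowed to be infinite in this paper. We say that $G$ \emph{splits} over $N\unlhd G$ if $N$ has a \emph{complement} in $G$, i.e.\ a subgroup $K$ with $NK=G$ and $N\cap K=1$. In this case every subgroup between $N$ and $G$ splits over $N$ too. The basic result in the opposite direction is the following.

\begin{namedtheorem}[Gaschütz \cite{Gaschuetz}]
Suppose that $G$ is finite, $N\unlhd G$ is abelian, and $H\ge N$ is a subgroup whose index is coprime to $\card N$. If $H$ splits over $N$, then so does $G$.
\end{namedtheorem}

For a finite group $N$, abelian or not, let $\cG(N)$ be the assertion that this implication is always valid for $N$. Sambale \cite{Sambale} proved $\cG(N)$ for groups with abelian Sylow subgroups, showed that $\zent(N)\cap N'=1$ is necessary, and settled the metabelian and the perfect groups. The general case was solved recently. We write $\gamma_g$ for the automorphism $n\mapsto gng^{-1}$ of $N$, and $\hol(N)=N\rtimes\aut(N)$.

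\begin{namedtheorem}[Aivazidis--Sambale \cite{AS}]
A finite group $N$ satisfies $\cG(N)$ precisely when $\zent(N)\cap N'=1$ and the image of $N$ is complemented in $\hol(N)/D$, where $D=\{(n^{-1},\gamma_n):n\in N'\}$.
\end{namedtheorem}

The proof in \cite{AS} depends on the choice of a prime index which does not divide the order of an auxiliary extension of $N$. We fix the index in advance and impose no arithmetic condition. For any group $N$ and any $m\ge1$, we write $\cG_m(N)$ if every group $G\unrhd N$ that has a subgroup $H\ge N$ of index $m$ splitting over $N$ splits over $N$ itself. Put $\oN\coloneqq N/N'$ and $\bar n\coloneqq nN'$, and consider the homomorphism
\[
\iota_m\colon N\to U\coloneqq\oN\rtimes\aut(N),\qquad n\mapsto(\bar n^{-m},\gamma_n).
\]
Its kernel is $\{z\in\zent(N):z^m\in N'\}$, and its image is normal. We write $\cU_m(N)$ if $\iota_m$ is injective and $\iota_m(N)$ has a complement in $U$. Finally, let $T_m$ be the union of the iterated wreath products $S_m\le S_m\wr S_m\le\dots$, that is, the group of finitary automorphisms of the rooted $m$-ary tree.

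\begin{maintheorem}\label{thm:main}
Let $N$ be any group and $m\ge2$.
\begin{enumerate}
\item $\cG_m(N)$ holds if and only if $\{((n^{-1},\dots,n^{-1}),\gamma_n,1):n\in N\}$ has a complement in $N^m\rtimes(\aut(N)\times S_m)$.
\item If $N$ has no subgroup isomorphic to $T_m$, then $\cG_m(N)$ is equivalent to $\cU_m(N)$.
\end{enumerate}
\end{maintheorem}

Every $T_m$ contains $T_2$, and $T_2$ contains every finite $2$-group. So (ii) applies for all $m$ as soon as one finite $2$-group does not embed in $N$. This covers finite groups, virtually torsion-free groups, groups satisfying a law, and linear groups over a field (whose solvable subgroups have bounded derived length). For finite $N$ and $m$ coprime to $\card N$, the condition $\cU_m(N)$ is that of Aivazidis and Sambale.

It is natural to hope that the hypothesis in (ii) is superfluous. This is false, and each of the two requirements in $\cU_m(N)$ can be the one that fails.

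\begin{maintheorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item There is a finitely presented perfect group $N$ with $\zent(N)\neq1$ such that $\cG_m(N)$ holds for all $m$.
\item For each $m\ge2$ there is a group $N$, all of whose finite subgroups embed in $T_m$, such that $\cG_m(N)$ holds and $\iota_m$ is injective, but $\cU_m(N)$ fails.
\end{enumerate}
\end{maintheorem}

Thus, for a finite group $P$, the equivalence of $\cG_m$ and $\cU_m$ is valid for all groups without a subgroup isomorphic to $P$ if and only if $P$ embeds in $T_m$.

For finite $N$ we can prescribe the action on the cosets of $H$, and we can treat several subgroups at once. Let $X$ be a permutation group on a finite non-empty set $\Omega$. We write $\cG_X(N)$ if the following holds: whenever $N\unlhd G$ and $G$ acts on $\Omega$ through a homomorphism $G/N\to X$ such that all point stabilizers $G_\omega$ split over $N$, then $G$ splits over $N$.

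\begin{maintheorem}\label{thm:finite}
Let $N$ be finite. Suppose that $X$ has no fixed point on $\Omega$, and let $d$ be the greatest common divisor of its orbit lengths. The following are equivalent:
\begin{enumerate}
\item $\cG_X(N)$.
\item $\cU_d(N)$.
\item $N$ has a characteristic subgroup $M$ such that $N/M$ is abelian of order coprime to $d$, $M\cap\zent(N)=1$, and $\gamma(M)$ has a complement in $\aut(N)$.
\end{enumerate}
\end{maintheorem}

In Section~\ref{sec:universal} we construct one extension which decides $\cG_X(N)$. In Section~\ref{sec:main} we compare it with $U$, using iterated wreath products as a substitute for coprimality. Section~\ref{sec:finite} contains the proof of Theorem~\ref{thm:finite} and two applications, one to local--global principles for splitting and one to supplements. The examples for Theorem~\ref{thm:sharp} are given in the last section.

\section{A universal extension}\label{sec:universal}

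Throughout, $A\coloneqq\aut(N)$. We often use the following \emph{pullback principle}: if $N\unlhd G$, $f\colon G\to B$ is a homomorphism and $B=f(N)S$ with $S\le B$, then $G=Nf^{-1}(S)$. In particular, if $f$ is injective on $N$ and $S$ is a complement of $f(N)$, then $f^{-1}(S)$ is a complement of $N$.

For a permutation group $X$ on a finite non-empty set $\Omega$, let
\[
W(X)\coloneqq N^\Omega\rtimes(A\times X),\qquad
(u,\alpha,x)(v,\beta,y)=\bigl(\omega\mapsto u(\omega)\,\alpha(v(x^{-1}\omega)),\ \alpha\beta,\ xy\bigr).
\]
This group acts on $\Omega$ through $X$. Let $\underline n\in N^\Omega$ be the constant function with value $n$. The map
\[
\Delta\colon N\to W(X),\qquad n\mapsto(\underline n^{-1},\gamma_n,1)
\]
is a monomorphism, because $n_1^{-1}\gamma_{n_1}(n_2^{-1})=(n_1n_2)^{-1}$. Its image centralizes the normal subgroup $C\coloneqq N^\Omega\rtimes X$, since $\Delta(n)(u,1,x)$ and $(u,1,x)\Delta(n)$ both equal $(u\underline n^{-1},\gamma_n,x)$. Hence conjugation by $(u,\alpha,x)$ sends $\Delta(n)$ to $\Delta(\alpha(n))$, and $\Delta(N)\unlhd W(X)$.

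The quotients $W(S_m)/\Delta(N)$ are closely related to the diagonal groups of \cite{BCPS}. The homomorphism in the next theorem is a variant of the classical Kaloujnine--Krasner embedding.

\begin{theorem}\label{thm:universal}
For every group $N$ the following holds.
\begin{enumerate}
\item Every point stabilizer $W(X)_\omega$ splits over $\Delta(N)$.
\item Let $N\unlhd G$, and let $\rho\colon G\to X$ be a homomorphism with $N\le\ker\rho$ such that all $G_\omega$ split over $N$. Then $\Delta$ extends to a homomorphism $G\to W(X)$ of the form $g\mapsto(u_g,\gamma_g,\rho(g))$.
\item $\cG_X(N)$ holds if and only if $W(X)$ splits over $\Delta(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The elements $(u,\alpha,x)$ with $x\omega=\omega$ and $u(\omega)=1$ form a subgroup. As $\Delta(n)(u,\alpha,x)=(u\underline n^{-1},\gamma_n\alpha,x)$, it meets each coset of $\Delta(N)$ in $W(X)_\omega$ exactly once.

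(ii) Choose representatives $\omega_j$ of the $G$-orbits and complements $K_j$ of $N$ in $G_{\omega_j}$. The map $\bigsqcup_jG/K_j\to\Omega$, $gK_j\mapsto g\omega_j$, is $G$-equivariant, and $N$ acts regularly on each fiber. Pick a point $y_\omega$ in the fiber over $\omega$, and define $u_g\in N^\Omega$ by
\[
g\,y_{g^{-1}\omega}=u_g(\omega)^{-1}y_\omega .
\]
For $g,h\in G$ we have
\[
gh\,y_{h^{-1}g^{-1}\omega}=g\,u_h(g^{-1}\omega)^{-1}y_{g^{-1}\omega}
=\gamma_g\bigl(u_h(g^{-1}\omega)\bigr)^{-1}u_g(\omega)^{-1}y_\omega .
\]
So $u_{gh}(\omega)=u_g(\omega)\gamma_g(u_h(g^{-1}\omega))$, and the given map is a homomorphism. Clearly $u_n=\underline n^{-1}$ for $n\in N$.

(iii) One direction follows from (i), and the other from (ii) and the pullback principle.
\end{proof}

If $X$ is transitive of degree $m$, then $W(X)_\omega$ has index $m$, so $\cG_m(N)$ implies $\cG_X(N)$. Conversely, $\cG_{S_m}(N)$ implies $\cG_m(N)$, by the action on cosets. For finite $N$ the group $W(X)$ is finite, so it makes no difference whether $G$ ranges over all groups or only over finite ones.

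If $\Omega$ is a single point, then $W(X)=\hol(N)$, and $A$ is a complement of $\Delta(N)$. This gives a convenient description of split extensions.

\begin{corollary}\label{cor:hol}
If $G$ splits over $N$, then $\Delta$ extends to a homomorphism $G\to\hol(N)$ with second component $g\mapsto\gamma_g$. Conversely, if $\Phi\colon G\to\hol(N)$ is a homomorphism extending $\Delta$, then $\Phi^{-1}(A)$ is a complement of $N$.\qed
\end{corollary}

\section{Proof of the main theorem}\label{sec:main}

Conjugation by $(v,\alpha)\in U$ sends $\iota_d(n)$ to $\iota_d(\alpha(n))$, because inner automorphisms act trivially on $\oN$. We begin with the easy implication, which is the usual transfer argument.

\begin{lemma}\label{lem:transfer}
Let $d$ be the greatest common divisor of the orbit lengths of $X$. Then there is a homomorphism $\tau\colon W(X)\to U$ with $\tau\Delta=\iota_d$. In particular, $\cU_d(N)$ implies $\cG_X(N)$.
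\end{lemma}

\begin{proof}
Choose integers $c_\omega$, constant on orbits, with $\sum_\omega c_\omega=d$. Put $\tau(u,\alpha,x)\coloneqq(\prod_\omega\overline{u(\omega)}^{\,c_\omega},\alpha)$. The last claim follows from the pullback principle and Theorem~\ref{thm:universal}.
\end{proof}

The next lemma goes in the other direction. The idea of using commuting coordinate copies of $N$ to get rid of $N'$ is taken from \cite[Theorem~12]{Sambale} and \cite[Theorem~2.1]{AS}.

\begin{lemma}\label{lem:key}
Let $K\le W(X)$ with $W(X)=\Delta(N)K$, and let $d\ge1$. Suppose that every orbit of $X\cap K$ on $\Omega$ has length at least $2$ and divisible by $d$. Then there is $S\le U$ with $U=\iota_d(N)S$ and $\iota_d^{-1}(S)=\Delta^{-1}(K)$. In particular, if $K$ is a complement of $\Delta(N)$, then $\cU_d(N)$ holds.
\end{lemma}

\begin{proof}
The group $C\cap K$ is normalized by $K$ and centralized by $\Delta(N)$, so it is normal in $W(X)$. Hence $L\coloneqq N^\Omega\cap K$ is normal in $W(X)$ and contains $[N^\Omega,X\cap K]$.

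Let $\Omega_1,\dots,\Omega_r$ be the orbits of $X\cap K$, and let $\varepsilon_\omega\colon N\to N^\Omega$ be the coordinate embeddings. Modulo $L$, the map $\varepsilon_\omega$ depends only on the orbit of $\omega$. Distinct coordinates commute and $\card{\Omega_j}\ge2$, so $N^\Omega/L$ is abelian. It follows that $L$ contains the kernel of the epimorphism
\[
\nu\colon B\coloneqq N^\Omega\rtimes A\to\oN^{\,r}\rtimes A,\qquad
(u,\alpha)\mapsto\Bigl(\Bigl(\prod_{\omega\in\Omega_j}\overline{u(\omega)}\Bigr)_j,\ \alpha\Bigr).
\]
Define a homomorphism $\lambda\colon U\to\oN^{\,r}\rtimes A$ by $\lambda(v,\alpha)\coloneqq((v^{\card{\Omega_j}/d})_j,\alpha)$. Then $\lambda\iota_d=\nu\Delta$. Put $S\coloneqq\lambda^{-1}(\nu(K\cap B))$.

Since $B=\Delta(N)(K\cap B)$, the pullback principle gives $U=\iota_d(N)S$. Since $\ker\nu\le K\cap B$, we have $\iota_d(n)\in S$ if and only if $\Delta(n)\in K$.
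\end{proof}

If $\card X$ is not coprime to $\card N$, then $X\cap K$ may be trivial. We overcome this by iteration. Let $X_1\coloneqq X$, and let $X_{k+1}\coloneqq X\wr X_k=X^{\Omega^k}\rtimes X_k$ act on $\Omega^{k+1}=\Omega^k\times\Omega$ by
\[
(y,x)(\lambda,\omega)=(x\lambda,\ y(x\lambda)\omega).
\]
We regard $X_k$ as the top group of $X_{k+1}$ and put $X_\infty\coloneqq\bigcup_kX_k$. For $X=S_m$ this is $T_m$.

\begin{lemma}\label{lem:iterate}
Suppose that $\cG_X(N)$ holds. Then there is a homomorphism $\theta\colon X_\infty\to N$ such that, for every $k$, the subgroup $\Delta(N)$ has a complement $K_k$ in $W(X_k)$ with $X_k\cap K_k=X_k\cap\ker\theta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:universal} and Corollary~\ref{cor:hol}, there is a homomorphism $\Phi\colon W(X)\to\hol(N)$ which commutes with $\Delta$ and preserves the $A$-component.

Send $(u,\alpha,(y,x))\in W(X_{k+1})$ to $((w_\lambda)_{\lambda\in\Omega^k},x)$, where $w_\lambda\coloneqq(u(\lambda,\cdot),\alpha,y(\lambda))\in W(X)$. This identifies $W(X_{k+1})$ with the subgroup of $W(X)\wr X_k$ in which all coordinates have the same $A$-component. In the same way, $W(X_k)$ is the subgroup of $\hol(N)\wr X_k$ in which all coordinates have the same $A$-component. In both cases $\Delta(n)$ corresponds to the constant family $(\Delta(n))_\lambda$.

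Applying $\Phi$ in each coordinate, we obtain a homomorphism $F_k\colon W(X_{k+1})\to W(X_k)$. It commutes with $\Delta$, preserves the $A$-component, and is the identity on $X_k$. Put
\[
\Phi_k\coloneqq\Phi F_1\cdots F_{k-1}\colon W(X_k)\to\hol(N).
\]
Then $\Phi_k(X_k)\le N\times1$, and $\Phi_{k+1}$ agrees with $\Phi_k$ on $X_k$. These restrictions define $\theta$, and $K_k\coloneqq\Phi_k^{-1}(A)$ is as required.
\end{proof}

We also need the following familiar fact.

\begin{lemma}\label{lem:blocks}
For $X=S_m$, every block of $X_k$ on $\Omega^k$ is the set of all words with some given prefix.
\end{lemma}

\begin{proof}
Let $B$ be a block with $\card B\ge2$, and let $w$ be the longest common prefix of its elements. Then $B$ contains words beginning with $wa$ and with $wb$ for some letters $a\ne b$. Let $P_a$ be the set of words which begin with $w$ but not with $wa$. The subgroup of $X_k$ supported on $P_a$ is transitive on $P_a$. It fixes a point of $B$ and therefore stabilizes $B$. Thus $P_a\subseteq B$, and likewise $P_b\subseteq B$.
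\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=S_m$, so that $\cG_m(N)$ is equivalent to $\cG_X(N)$. Part (i) is Theorem~\ref{thm:universal}(iii). By Lemma~\ref{lem:transfer}, $\cU_m(N)$ implies $\cG_m(N)$ for every group $N$.

Now assume that $\cG_m(N)$ holds and that $T_m$ does not embed in $N$. Then the homomorphism $\theta$ of Lemma~\ref{lem:iterate} is not injective. So for some $k$, the group $X_k\cap K_k$ is a non-trivial normal subgroup of the transitive group $X_k$. Its orbits are blocks of a common length greater than $1$, which is a power of $m$ by Lemma~\ref{lem:blocks}. Lemma~\ref{lem:key} yields $\cU_m(N)$.
\end{proof}

Let us see how this contains the theorem of Aivazidis and Sambale. The involutory automorphism $(n,\alpha)\mapsto(n^{-1},\gamma_n\alpha)$ of $\hol(N)$ maps $N\times1$ to $\Delta(N)$ and $D$ to $N'\times1$. It induces an isomorphism $\hol(N)/D\cong U$ which takes the image of $N$ to $\iota_1(N)$. Hence their condition is $\cU_1(N)$. If $N$ is finite and $m$ is coprime to $\card\oN$, then $(v,\alpha)\mapsto(v^m,\alpha)$ is an automorphism of $U$ transforming $\iota_1$ into $\iota_m$. So $\cG(N)$ is equivalent to $\cG_m(N)$ for any single such $m\ge2$.

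Next we determine how $\cU_d(N)$ depends on $d$. If $\cU_d(N)$ holds, Corollary~\ref{cor:hol} gives a homomorphism $U\to\hol(N)$ of the form $(v,\alpha)\mapsto(\chi(v)t(\alpha),\alpha)$ which takes $\iota_d(n)$ to $\Delta(n)$. Here $\chi\colon\oN\to N$ is a homomorphism, and $t\colon A\to N$ satisfies
\begin{equation}\label{eq:data}
t(\alpha\beta)=t(\alpha)\alpha(t(\beta)),\qquad
\chi(\alpha(v))=\gamma_{t(\alpha)}\alpha(\chi(v)),\qquad
t(\gamma_n)=\chi(\bar n^d)n^{-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:center}
\chi(\bar z^d)=z\qquad(z\in\zent(N)).
\end{equation}

\begin{lemma}\label{lem:mult}
For every group $N$ and all $d,e\ge1$, the condition $\cU_{de}(N)$ holds if and only if $\cU_d(N)$ and $\cU_e(N)$ hold.
\end{lemma}

\begin{proof}
The endomorphism $(v,\alpha)\mapsto(v^e,\alpha)$ of $U$ transforms $\iota_d$ into $\iota_{de}$. So $\cU_{de}(N)$ implies $\cU_d(N)$ by the pullback principle, and $\cU_e(N)$ by symmetry.

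Conversely, take $\chi$ and $t$ as in \eqref{eq:data}, and let $\bar\chi$ and $\bar t$ be their reductions modulo $N'$. Then $\bar\chi$ is $A$-equivariant and $\bar t$ is a crossed homomorphism. Hence $\Theta(v,\alpha)\coloneqq(\bar\chi(v)\bar t(\alpha)^e,\alpha)$ is an endomorphism of $U$. The last equation of \eqref{eq:data} gives $\Theta\iota_{de}=\iota_e$. Thus $\iota_{de}$ is injective, and we can pull back a complement of $\iota_e(N)$.
\end{proof}

\begin{corollary}\label{cor:pi}
If $T_2$ does not embed in $N$, then there is a set of primes $\pi$ such that $\cG_m(N)$ holds exactly for the $\pi$-numbers $m$.\qed
\end{corollary}

For abelian $N$, the condition $\cU_m(N)$ says that $n\mapsto n^m$ is bijective. Indeed, a complement of $\iota_m(N)$ in $N$ has exponent dividing $m$, so it is trivial if $\iota_m$ is injective. The subrings of $\mathbb Q$ therefore show that every set $\pi$ occurs in Corollary~\ref{cor:pi}.

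\section{Finite groups}\label{sec:finite}

In this section $N$ is finite. The sufficiency in the following result, for $M=N'$ and $d=1$, is \cite[Corollary~3.2]{AS}.

\begin{proposition}\label{prop:M}
For every $d\ge1$, conditions {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{thm:finite} are equivalent.
\end{proposition}

\begin{proof}
Let $M$ be as in (iii), let $B$ be a complement of $\gamma(M)$ in $A$, and put $S\coloneqq(M/N')\rtimes B\le U$. If $\iota_d(n)\in S$, then $n^d\in M$ and so $n\in M$. Then $\gamma_n\in\gamma(M)\cap B=1$, whence $n=1$. Since $[U:S]=[N:M]\card{\gamma(M)}=\card N$, we obtain $\cU_d(N)$.

Conversely, take $\chi$ and $t$ as in \eqref{eq:data}. Then $\psi(n)\coloneqq\chi(\bar n^d)$ and $\phi(\alpha)\coloneqq\gamma_{t(\alpha)}\alpha$ define endomorphisms of $N$ and $A$ with
\[
\psi\circ\alpha=\phi(\alpha)\circ\psi,\qquad\phi(\gamma_n)=\gamma_{\psi(n)}.
\]
By \eqref{eq:center}, $\psi$ is the identity on $\zent(N)$. By Fitting's lemma there is $k\ge1$ with
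\[
N=\ker(\psi^k)\rtimes\psi^k(N),\qquad A=\ker(\phi^k)\rtimes\phi^k(A).
\]
The subgroup $M\coloneqq\ker(\psi^k)$ is characteristic because $\psi^k\circ\alpha=\phi^k(\alpha)\circ\psi^k$, and it meets $\zent(N)$ trivially. The group $\psi^k(N)\cong N/M$ is abelian. Its order is coprime to $d$, since $\psi$ is injective on it and kills every $n$ with $n^d=1$.

Finally, $\phi$ induces the identity on $A/\inn(N)$, so $\ker(\phi^k)\le\inn(N)$. We have $\phi^k(\gamma_n)=1$ if and only if $\psi^k(n)\in\zent(N)$, that is, $n\in M\zent(N)$. Hence $\gamma(M)=\ker(\phi^k)$ has a complement in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:M}, it remains to show that (i) implies (ii). Choose $k$ with $\card N\le2^{k-1}$. By Lemma~\ref{lem:iterate}, $X_k\cap K_k$ is a normal subgroup of $X_k$ of index at most $2^{k-1}$.

An orbit of $X_k$ is a Cartesian product of $k$ orbits of $X$, so its length $\ell$ is at least $2^k$ and is divisible by $d^k$. It breaks into $s\le2^{k-1}$ orbits of $X_k\cap K_k$, each of length $\ell/s\ge2$. No prime occurs in $s$ with multiplicity greater than $k-1$, so $d$ divides $\ell/s$. Now apply Lemma~\ref{lem:key}.
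\end{proof}

For example, let $N=C_p\rtimes C_k$ be a Frobenius group with $p$ prime, so that $A\cong C_p\rtimes C_{p-1}$. The candidates for $M$ are the groups $C_p\rtimes C_j$ with $j\mid k$, and $\gamma(M)$ is complemented exactly when $\gcd(j,(p-1)/j)=1$. Hence $\cG_m(N)$ holds if and only if $\gcd(m,k,(p-1)/k)=1$.

Gaschütz's theorem is often stated as a reduction to the Sylow subgroups of $G/N$. Our first application describes all reductions of this kind to a quotient-closed class.

\begin{corollary}\label{cor:local}
Let $\fX$ be a non-empty class of finite groups which is closed under quotients and does not contain all finite groups. Let $d$ be the product of the primes $p$ dividing $\card N$ for which some $p$-group lies outside $\fX$. The following are equivalent:
\begin{enumerate}
\item A finite group $G\unrhd N$ splits over $N$ whenever all subgroups $H\ge N$ with $H/N\in\fX$ do.
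\item $\cU_d(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Let a finite group $X\notin\fX$ act on the disjoint union of the coset spaces $X/Y$, where $Y<X$. If $\Delta(N)\le H\le W(X)$ and $H/\Delta(N)\in\fX$, then the image of $H$ in $X$ is a proper subgroup. So $H$ fixes a point, and it splits over $\Delta(N)$ by Theorem~\ref{thm:universal}(i). Hence $W(X)$ splits. Theorem~\ref{thm:finite} gives $\cU_e(N)$, where $e$ is the greatest common divisor of the indices $[X:Y]$. If $X$ is a $p$-group, then $e=p$. By Lemma~\ref{lem:mult} we obtain $\cU_1(N)$, then $\cU_p(N)$ for all primes $p\mid d$, and thus $\cU_d(N)$.

Assume (ii), and let $G$ satisfy the hypothesis of (i). For each prime $p$ dividing $\card N$ but not $d$, choose a Sylow $p$-subgroup $H_p/N$ of $G/N$. Let $G$ act on the disjoint union of $G/N$ and the sets $G/H_p$. All point stabilizers split over $N$. Let $e$ be the greatest common divisor of the orbit lengths. Every common prime divisor of $e$ and $\card N$ divides $d$, so $\cU_e(N)$ holds by Proposition~\ref{prop:M}. By Lemma~\ref{lem:transfer}, $G$ splits over $N$.
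\end{proof}

For the nilpotent or the solvable groups we have $d=1$, and (i) is equivalent to $\cG(N)$. For the cyclic, the abelian or the $r$-generator groups we must have $M=N$ in Theorem~\ref{thm:finite}(iii). Then (i) holds only if $\zent(N)=1$ and $\inn(N)$ is complemented in $A$. This is Rose's criterion \cite[Corollary~2.3]{Rose} for \emph{all} extensions of $N$ to split.

The second application says exactly what survives of Gaschütz's theorem when $\cG(N)$ fails. The case $J=1$ is again the theorem of Aivazidis and Sambale.

\begin{corollary}
Let $J\le N$, and let $m\ge2$ be coprime to $\card N$. The following are equivalent:
\begin{enumerate}
\item If $G\unrhd N$ has a subgroup $H\ge N$ of index $m$ which splits over $N$, then there is $K\le G$ with $NK=G$ and $N\cap K=J$.
\item There is $S\le U$ with $U=\iota_1(N)S$ and $\iota_1^{-1}(S)=J$.
\end{enumerate}
\end{corollary}

\begin{proof}
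As before, we may replace $\iota_1$ by $\iota_m$. In the situation of (i), Theorem~\ref{thm:universal}(ii) and Lemma~\ref{lem:transfer} extend $\iota_m$ to a homomorphism $G\to U$. So (ii) implies (i) by the pullback principle.

Conversely, apply (i) to $G=W(X)$, where $X=C_m$ acts regularly. The subgroup $K\cap(\Delta(N)\times X)$ projects onto $X$, and hence contains $X$ by coprimality. Lemma~\ref{lem:key} gives (ii).
\end{proof}

\section{Two infinite examples}\label{sec:examples}

Let $\fC$ be the Cantor space of infinite words over a finite alphabet with at least two letters. A \emph{cone} of level $k$ is a set $w\fC$, where $w$ is a word of length $k$. We use the following case of Rubin's theorem \cite[Corollary~3.5]{Rubin}; see \cite{BEM} for a short proof.

\begin{namedtheorem}[Rubin]
Let $\Gamma$ be a group of homeomorphisms of $\fC$. Suppose that, for every cone $P$, all orbits on $P$ of the subgroup of elements supported in $P$ are dense in $P$. Then every automorphism of $\Gamma$ is conjugation by a homeomorphism of $\fC$.
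\end{namedtheorem}

The homeomorphism is unique, since a homeomorphism that moves a cone off itself does not commute with the non-trivial elements supported there.

Both examples have the form $N=F\rtimes\Gamma$. Here $\Gamma$ satisfies Rubin's hypothesis, $F$ is the additive group of locally constant functions from $\fC$ to a non-trivial cyclic group, and $(g\cdot f)(y)=f(g^{-1}y)$. The center of $N$ consists of the constant functions. We let $N$ act on $\fC$ through $\Gamma$. Automorphisms of such semidirect products with Thompson's group have been studied in detail by Brothier \cite{Brothier}; we prove the little that we need.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\upshape(i)}]
Take the alphabet $\{0,1\}$ and functions with values in $\ZZ/2$. Let $\Gamma$ be Thompson's group $V$, which consists of the homeomorphisms that are locally prefix replacements $wy\mapsto w'y$. It is non-abelian and simple \cite{CFP}, and every prefix replacement between proper cones extends to an element of $V$.

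The action $fg\colon(a,y)\mapsto(a+f(gy),gy)$ on $\ZZ/2\times\fC=\fC$ identifies $N$ with the centralizer in $V$ of the involution changing the first letter. Centralizers of finite subgroups of $V$ are finitely presented \cite{MMN}, so $N$ is finitely presented. The indicator function of $w\fC$ is the difference of the indicator functions of $w0\fC$ and $w1\fC$, which are conjugate. Hence $F\le N'$, and $N$ is perfect.

\emph{Step 1: automorphisms act on germs.}

As $V$ is simple, $F$ is the largest abelian normal subgroup of $N$. By Rubin's theorem for $N/F$, the group $A$ acts on $\fC$ by homeomorphisms, with $\alpha(ny)=\alpha(n)(\alpha y)$ and $\gamma_ny=ny$.

For $y\in\fC$, let $E_y\le N$ consist of the elements acting trivially near $y$. Let $N_y\le E_y$ be the subgroup of index $2$ of those $fg$ with $f(y)=0$. Then $N_y$ is the increasing union of the subgroups supported outside the proper cones containing $y$. Each of these subgroups is isomorphic to $N$, because every non-empty clopen set is the image of $\fC$ under a homeomorphism which is locally a prefix replacement. So $N_y$ is perfect, and $N_y=E_y'$. Since $\alpha(E_y)=E_{\alpha y}$, we conclude that
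\[
\alpha(N_y)=N_{\alpha y},\qquad nN_yn^{-1}=N_{ny}\qquad(\alpha\in A,\ n\in N).
\]
We call the coset $nN_y$ the \emph{germ} of $n$ at $y$.

\emph{Step 2: an action of $W(S_m)$.}

Let $\card\Omega=m$. Let $\mathcal T$ be the set of all families $s$ of germs $s(\omega,y)\in N/N_y$, indexed by $\Omega\times\fC$, such that
\begin{enumerate}[(a)]
\item in a neighborhood of each point of $\Omega\times\fC$, the $s(\omega,y)$ are the germs of a single element of $N$;
\item the map $r_s\colon\Omega\times\fC\to\fC$, $(\omega,y)\mapsto s(\omega,y)y$, is bijective.
\end{enumerate}
Each $r_s$ is continuous by (a), and so it is a homeomorphism. The set $\mathcal T$ is non-empty: partition $\fC$ into $m$ cones $w_\omega\fC$, and take the germs of elements of $V$ which locally agree with $y\mapsto w_\omega y$.

For $h=(u,\alpha,x)\in W(S_m)$, define $hs$ by
\[
(hs)\bigl(x\omega,\ u(x\omega)(\alpha y)\bigr)\coloneqq\alpha(s(\omega,y))\,u(x\omega)^{-1}.
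\]
By Step~1, the right-hand side is a germ at the point $u(x\omega)(\alpha y)$, and it sends this point to $\alpha(r_s(\omega,y))$. Hence $hs\in\mathcal T$.

If we first apply $(v,\beta,x')$ and then $h$, the germ $c=s(\omega,y)$ becomes $\alpha\beta(c)\,n^{-1}$, placed at $(xx'\omega,\,n(\alpha\beta y))$, where $n=u(xx'\omega)\alpha(v(x'\omega))$. This is the effect of the product $h(v,\beta,x')$, so we have defined an action. Note that $(\Delta(n)s)(\omega,y)=n\,s(\omega,y)$.

\emph{Step 3: $\Delta(N)$ acts regularly on $\mathcal T$.}

If $\Delta(n)$ fixes $s$, then $n\in N_z$ for all $z\in r_s(\Omega\times\fC)=\fC$. So $n=1$.

Now let $s,s'\in\mathcal T$. For $z=r_s(\omega,y)$ put $c(z)\coloneqq s'(\omega,y)s(\omega,y)^{-1}\in N/N_z$. By (a) and compactness, there is a partition of $\fC$ into cones $P_j$ such that $c(z)=g_jf_jN_z$ for $z\in P_j$, with $g_j\in V$ and $f_j\in F$. The bijection $g\coloneqq r_{s'}r_s^{-1}$ agrees with $g_j$ on $P_j$, so $g\in V$. Let $f\in F$ agree with $f_j$ on $P_j$ for all $j$. Then $gf$ has germ $c(z)$ at every $z$, that is, $\Delta(gf)s=s'$.

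It follows that the stabilizer of any $s\in\mathcal T$ is a complement of $\Delta(N)$ in $W(S_m)$. So $\cG_m(N)$ holds by Theorem~\ref{thm:universal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\upshape(ii)}]
Take an alphabet $\Omega$ with $m$ letters and functions with values in $\ZZ$. Let $\Gamma$ be the full automorphism group of the rooted $m$-ary tree. It is the inverse limit of the groups $X_k$ for $X=S_m$. A finite subgroup of $N$ meets $F$ trivially and acts faithfully on some level of the tree, so it embeds in $T_m$. Integration of $f$ against the uniform measure on $\fC$ defines a homomorphism $N\to\mathbb Q$, $fg\mapsto\int f$, which is injective on $\zent(N)$. Hence $\iota_m$ is injective.

Let $\eta$ be the automorphism $fg\mapsto(-f)g$ of $N$. It inverts the center, so it is not inner.

\emph{Step 1: $A=\inn(N)\gensub\eta$.}

An element $g\in\Gamma\setminus\{1\}$ moves some cone off itself, and its conjugates under the uncountably many elements supported in that cone are distinct. So $F$ is the largest countable normal subgroup of $N$.

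Let $\alpha\in A$. By Rubin's theorem, $\alpha$ acts on $N/F=\Gamma$ as conjugation by a homeomorphism. By Lemma~\ref{lem:blocks}, the cones of level $k$ form the only $\Gamma$-invariant partition of $\fC$ into $m^k$ non-empty clopen sets. The homeomorphism preserves these partitions and thus lies in $\Gamma$. Multiplying $\alpha$ by an element of $\inn(N)\gensub\eta$, we may assume that it is trivial on $N/F$ and on $\zent(N)\cong\ZZ$.

Then $\alpha|_F$ commutes with $\Gamma$. Let $y$ lie outside a cone $P$. For each $k$, the indicator function $1_P$ is a sum of $m^k$ functions which are conjugate under the stabilizer $\Gamma_y$. So $\alpha(1_P)(y)$ is divisible by all $m^k$ and must vanish. The indicator functions of the cones of any level add up to the constant $1$, which is fixed by $\alpha$. Therefore $\alpha(1_P)=1_P$ for all $P$, and $\alpha$ is trivial on $F$.

Write $\alpha(g)=c_gg$ for $g\in\Gamma$, so that $c_g\in F$ and $c_{gh}=c_g+g\cdot c_h$. Fix $y_0\in\fC$. The map $g\mapsto c_g(y_0)$ is a homomorphism from the profinite group $\Gamma_{y_0}$ to $\ZZ$. It is trivial, because each element of a profinite group is the product of an element with $2^k$-th roots for all $k$ and an element with $3^k$-th roots for all $k$. As $\Gamma$ is transitive, $b(gy_0)\coloneqq c_g(gy_0)$ is a well-defined function $\fC\to\ZZ$. The cocycle identity gives $c_g=b-g\cdot b$ for all $g\in\Gamma$.

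Suppose that $b$ is not constant on any cone. Choose disjoint cones $P_1,P_2,\dots$ which avoid $y_0$ and converge to $y_0$, and points $y_k,y_k'\in P_k$ with $b(y_k)\neq b(y_k')$. There is $g\in\Gamma_{y_0}$ with $gy_k=y_k'$ for all $k$. Then $c_g(y_k')\ne0=c_g(y_0)$, contradicting the continuity of $c_g$. So $b$ is constant on some cone $P$. Now $b=c_g+g\cdot b$ is locally constant on every $gP$. Hence $b\in F$ and $\alpha=\gamma_b$.

\emph{Step 2: $\cG_m(N)$ holds.}

The decomposition of $\fC$ into the cones of level $1$ yields an isomorphism $\mu\colon C=N^\Omega\rtimes S_m\to N$. It commutes with $\eta$, and $\mu(\underline z)=z$ for $z\in\zent(N)$. Since $C$ centralizes $\Delta(N)$, the set
\[
K\coloneqq\{\Delta(\mu(c))\,c:c\in C\}
\]
is a subgroup of $W(S_m)$, and it is normalized by $\eta$. The group $\Delta(N)K=\Delta(N)C$ consists of the elements with inner $A$-component. So $\Delta(N)K\gensub\eta=W(S_m)$ by Step~1, and $\Delta(N)\cap K\gensub\eta=\Delta(N)\cap K$.

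If $\Delta(\mu(c))c\in\Delta(N)$, then $c\in C\cap\Delta(N)$. This means $c=\underline z=\Delta(z^{-1})$ for some $z\in\zent(N)$, and then $\Delta(\mu(c))c=1$. Hence $K\gensub\eta$ is a complement of $\Delta(N)$.

\emph{Step 3: $\cU_d(N)$ fails for every $d$.}

Otherwise $\cU_1(N)$ holds by Lemma~\ref{lem:mult}, and there is $\chi\colon\oN\to N$ satisfying \eqref{eq:center} with $d=1$. Let $e_k\in\oN$ be the class of the indicator function of a cone of level $k$. Then $e_k=e_{k+1}^m$, and $\chi(e_0)$ is the constant function $1$.

The images in $\Gamma$ of the elements $\chi(e_k)$ generate a quotient of the divisible group $\ZZ[1/m]/\ZZ$. As $\Gamma$ is residually finite, this quotient is trivial. So $\chi(e_1)$ is an integer-valued function whose $m$-fold multiple is $1$. This is absurd.
\end{proof}

For $m=2$ the last group also shows that Corollary~\ref{cor:pi} needs its hypothesis: it satisfies $\cG_2$, but not $\cG_n$ for any $n\ge3$. Indeed, it has no element of order $3$. If $\cG_n(N)$ were true, the homomorphism $\theta$ of Lemma~\ref{lem:iterate} would therefore be trivial on the alternating subgroup of $S_n$, which is transitive. Lemma~\ref{lem:key} would then give $\cU_n(N)$, contrary to Step~3.

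\end{document}
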